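\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}\newcommand{\Sspace}{\mathcal S}
\newcommand{\A}{\mathcal A}\newcommand{\Hset}{\mathcal H}
\newcommand{\W}{\mathcal W}\newcommand{\G}{\mathcal G}\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\spanop}{span}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Op}{Op}
\numberwithin{equation}{section}
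\title{A Positive Proportion of the Defect of a Fourier Matrix Is Obstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the dimension of the set of complex Hadamard matrices near $\sqrt nF_n$, where $F_n$ is the Fourier matrix. It is at most the defect $d_n$, and Hopkins and Nicoar\u a showed that some first order deformation is obstructed unless $n$ is a prime power or twice a prime. We prove that there is an absolute constant $c>0$ such that, whenever $n>10$ is not a prime power, the local dimension is at most $(1-c)d_n$. The same bound holds for the cone of directions of convergence of arbitrary sequential deformations. This determines the gap between the defect and the dimension up to a constant factor.

For differentiable families we also obtain an explicit bound. If $n$ has $\omega$ distinct prime divisors, the derivative has rank at most $(\frac12+2(\frac34)^\omega)d_n$. Thus, for almost all $n$, such a family realizes asymptotically at most half of the defect.
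\end{abstract}

\section{Introduction}
A spin model commuting square is determined by a complex Hadamard matrix, and the standard example comes from the Fourier matrix. This paper concerns the number of parameters in which that example can be deformed.

Let $\Hset(n)$ be the set of $n\times n$ complex Hadamard matrices, that is, matrices with unimodular entries and orthogonal rows. Put $\zeta=e^{2\pi i/n}$ and $F_n=n^{-1/2}(\zeta^{jk})_{j,k\in\Z_n}$. Let $\tau$ be the normalized trace and $\|\cdot\|_2$ the associated norm. If $U_k\ne I_n$ are unitaries tending to $I_n$ with $\sqrt nU_kF_n\in\Hset(n)$, a limit of $(U_k-I_n)/\|U_k-I_n\|_2$ is called a \emph{direction of convergence}. These directions lie in the enveloping tangent space $\A_n$, the real solution space of the linearized equations. By \cite{TZ}, its dimension is the (undephased) defect
\begin{equation}\label{eq:defect}
 d_n=\sum_{x\in\Z_n}\gcd(x,n)=n\prod_{p^e\parallel n}\Big(1+e\big(1-\tfrac1p\big)\Big).
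\end{equation}

Nicoar\u a and White \cite{NW} showed that $\A_n$ has a basis of directions tangent to analytic families. Nevertheless, the computations of Barros e S\'a and Bengtsson \cite{BB} for $n\le100$ indicated that the defect is attained only when $n$ is a prime power or $n=6$, and they asked by how much it exceeds the true dimension. Hopkins and Nicoar\u a treated $n=30$ in \cite{HN1}. In \cite[Theorem~1.1]{HN2} they proved that if $n$ is neither a prime power nor twice a prime, then some unit vector of $\A_n$ is not a direction of convergence. Hence the derivative of a differentiable family has rank at most $d_n-1$. We replace this loss of one dimension by a fixed proportion of $d_n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $n>10$ is not a prime power, then the local dimension of $\Hset(n)$ at $\sqrt nF_n$ is at most $(1-c)d_n$. Moreover, all directions of convergence lie in a real algebraic cone in $\A_n$ of dimension at most $(1-c)d_n$.
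\end{theorem}

No smoothness is assumed, so the bound applies to every component through $\sqrt nF_n$. Since the codimension cannot exceed $d_n$, the theorem gives its exact order of magnitude. The range of $n$ contains all orders treated in \cite{HN2}, and also the orders $2q$ with $q\ge7$ prime, where an obstruction was conjectured in \cite{HN2}. Prime powers and $n=6$ have to be excluded (see \cite{TZ} and the introduction of \cite{HN2}). The only other order not covered is $n=10$.

The constant $c$ given by the proof is very small. For differentiable families we have an explicit estimate in terms of the number $\omega(n)$ of distinct prime divisors of $n$.

\begin{theorem}\label{thm:half}
Let $f$ be a map from a neighborhood of $0$ in $\R^N$ to $\Hset(n)$, differentiable at $0$, with $f(0)=\sqrt nF_n$. Then
\[
 \rank_\R Df(0)\le\Big(\frac12+2\Big(\frac34\Big)^{\omega(n)}\Big)d_n .
\]
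\end{theorem}

We do not determine the local dimension itself; see Remark~\ref{rem:open}.

The proofs are organized as follows. We first reduce the equations to the tangent space, as in \cite{HN2}, in coordinates in which they form the gradient of the potential of Bondal and Zhdanovskiy \cite{BZ}. A scaling argument bounds the linear subspaces on which a form can vanish in terms of its monomials alone. Applied to the cubic obstruction, it gives Theorem~\ref{thm:half}.

For $n=pq$ we compute certain obstructions in closed form along a whole Di\c t\u a family \cite{Di}. Their leading terms have degree five for odd $n$ and degree seven for $n=2q$, and we show that they impose a number of independent conditions proportional to $n$. Finally, for a suitable divisor $m$ of $n$, we degenerate the equations of order $n$ to a number of disjoint copies of the equations of order $m$ which is proportional to $d_{n/m}$.

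\section{Conditions on sequential deformations}\label{sec:setup}
In this section we set up the equations and collect the tools used to estimate codimensions. We write $A\lesssim B$ or $B\gtrsim A$ if $A\le CB$ for an absolute constant $C$.

\subsection{Reduction to the tangent space}
For $\xi=(x,y)$ and $\eta=(x',y')$ in $\Z_n^2$, put
\[
 e_\xi(j,k)=\zeta^{xj+yk},\qquad \chi(\xi,\eta)=\zeta^{xy'},\qquad
 \Lambda_n=\{\xi:\chi(\xi,\xi)=1\}.
\]
Thus $|\Lambda_n|=d_n$. By the Chinese remainder theorem, and after multiplying the $y$-coordinates by units, the pair $(\Z_n^2,\chi)$ is the product of the corresponding pairs for any factorization of $n$ into pairwise coprime factors.

For a function $f$ on $\Z_n^2$ let $\Op(f)=n^{-1/2}(\zeta^{jk}f(j,k))_{j,k}F_n^*$. Define $\star$ by $\Op(f\star g)=\Op(f)\Op(g)$, and write $\tau(f)=\tau(\Op(f))$; this is the mean of $f$. Products and exponentials written without $\star$ are pointwise. Let $K$ be the linear map with $Ke_\xi=\chi(\xi,\xi)e_\xi$. Since $\Op(e_\xi)_{j,j'}=\zeta^{xj}\delta_{j',j+y}$, we have
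\begin{equation}\label{eq:star}
 e_\xi\star e_\eta=\chi(\eta,\xi)e_{\xi+\eta},\qquad
 \tau(f\star g)=\tau(gK^{-1}f),\qquad \Op(f)^*=\Op(K\bar f).
\end{equation}
For small $\varphi$ consider the potential
\[
 \W(\varphi)=\tau(\log\Op(e^\varphi))-\tau(\varphi),
\]
a normalization of the one in \cite{BZ}. Its derivative in the direction $g$ is $\tau(h\star(ge^\varphi))-\tau(g)$, where $h$ is the $\star$-inverse of $e^\varphi$. Its gradient for the bilinear form $\tau(fg)$ is therefore $e^\varphi K^{-1}h-1$. Equivalently,
\begin{equation}\label{eq:grad}
 e^\varphi\star K\big(e^{-\varphi}(1+\nabla\W(\varphi))\big)=1 .
\end{equation}
The matrices with unimodular entries near $\sqrt nF_n$ are $H(\varphi)=(\zeta^{jk}e^{\varphi(j,k)})$, with $\varphi$ small and purely imaginary. By \eqref{eq:star} and \eqref{eq:grad}, such a matrix is Hadamard exactly when $\nabla\W(\varphi)=0$.

The linear part of $\nabla\W$ is $1-K^{-1}$. It vanishes on the first of the spaces
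\[
 \T=\spanop\{e_\xi:\xi\in\Lambda_n\},\qquad \Sspace=\spanop\{e_\xi:\xi\notin\Lambda_n\},
\]
and is invertible on the second. The map $\Op$ identifies the purely imaginary elements of $\T$ with $\A_n$. By the implicit function theorem there is a unique holomorphic germ $\psi:\T\to\Sspace$, with $\psi(0)=0$ and $D\psi(0)=0$, such that
\[
 R(X):=\nabla\W(X+\psi(X))\in\T .
\]
Write $X=\sum X_\xi e_\xi$ and $R=\sum R_\eta e_\eta$, and put $W(X)=\W(X+\psi(X))$. Then $R_\eta=\partial W/\partial X_{-\eta}$. The small critical points of $\W$ are the functions $X+\psi(X)$ with $R(X)=0$. A superscript $(k)$ will denote the homogeneous part of degree $k$. We put
\[
 \delta_n=\codim\{R=0\},\qquad \delta_{n,k}=\codim\{R^{(k)}=0\},
\]
both being complex codimensions in $\T$ at the origin.

The next lemma is the counterpart, in these coordinates, of the recursion in \cite[Section~6.1]{HN2}. Take $\xi_1,\dots,\xi_k\in\Lambda_n$, not necessarily distinct, and $X=\sum z_ie_{\xi_i}$. For $I\subset\{1,\dots,k\}$ write $\xi_I=\sum_{i\in I}\xi_i$ and $z_I=\prod_{i\in I}z_i$.

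\begin{lemma}\label{lem:universal}
The coefficients of $z_I$ in $X+\psi(X)$ and $R(X)$ are $\varphi_Ie_{\xi_I}$ and $r_Ie_{\xi_I}$, where the scalars $\varphi_I,r_I$ depend only on the numbers $t_{ij}=\chi(\xi_i,\xi_j)$, and not otherwise on $n$. If $r_J=0$ for all $J\subsetneq I$, then
\begin{equation}\label{eq:partition}
 r_I=-\sum_{\pi}\prod_{J\in\pi}\big(1-\chi(\xi_J,\xi_I)\big)\varphi_J,
\end{equation}
where $\pi$ runs over the set partitions of $I$.
\end{lemma}
\begin{proof}
For singletons, $\varphi_I=1$ and $r_I=0$. For $|I|\ge2$ let $f\in\Sspace$ and $g\in\T$ be the two coefficients. By induction, the coefficient of $z_I$ in \eqref{eq:grad} says that $(1-K)f+g$ is a multiple of $e_{\xi_I}$, by a scalar determined by the $t_{ij}$. This proves the first assertion. For the second, note that $e_{\xi_{I\setminus J}}\star Ke_{\xi_J}=\chi(\xi_J,\xi_I)e_{\xi_I}$. Hence the coefficient of $z_Ie_{\xi_I}$ in $e^\varphi\star Ke^{-\varphi}$, for $\varphi=X+\psi(X)$, is that of $z_I$ in $\exp\sum_J(1-\chi(\xi_J,\xi_I))\varphi_Jz_J$.
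\end{proof}

Writing $r(\xi_1,\dots,\xi_k)=r_{\{1,\dots,k\}}$, we thus have
\begin{equation}\label{eq:Rk}
 R^{(k)}_\eta(X)=\frac1{k!}\sum_{\xi_1+\dots+\xi_k=\eta}r(\xi_1,\dots,\xi_k)X_{\xi_1}\cdots X_{\xi_k}.
\end{equation}

\subsection{Lower bounds for codimensions}
We will repeatedly use the following standard degeneration.

\begin{lemma}\label{lem:weights}
Let $f_1,\dots,f_r$ be holomorphic germs vanishing at $0\in\C^d$. Restrict them to a coordinate subspace $V$, whose coordinates are given positive rational weights. Suppose that $f_i|_V$ is the sum of a polynomial $P_i$ of weight $\lambda_i$, possibly zero, and terms of larger weight. Then the codimension at $0$ of $\{f_1=\dots=f_r=0\}$ is at least the codimension of $\{P_1=\dots=P_r=0\}$ in $V$.
\end{lemma}
\begin{proof}
Intersecting with $V$ lowers the dimension by at most $\codim V$. Scale the weights $w_j$ to be integers. The germs $t^{-\lambda_i}f_i(t^{w_1}X_1,t^{w_2}X_2,\dots)$ on $V$ form a holomorphic family equal to $P_i$ at $t=0$, and the dimension of the fibers is upper semicontinuous.
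\end{proof}

The next lemma adapts to forms the moment map argument used for tensors with free support; compare \cite{CVZ,De}.

\begin{lemma}\label{lem:scaling}
Let $f$ be a form whose variables are indexed by distinct elements of an abelian group, such that the indices in each monomial of $f$ sum to zero. Let $M_1,\dots,M_r$ be monomials occurring in $f$, with repetitions allowed, and suppose that each variable has degree at most $D$ in $M_1\cdots M_r$.
\begin{enumerate}
\item[(a)] If $f$ vanishes to order at least $\mu$ along a linear subspace $V$, then $\codim V\ge\mu r/D$.
\item[(b)] If $f$ is cubic, then $\codim\{\nabla f=0\}\ge r/D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use the unitarily invariant inner product for which monomials are orthogonal and $\|X^\nu\|^2=\nu!$. Write $f=\sum f_\nu X^\nu$. After the substitution $X_\xi\mapsto e^{s_\xi}X_\xi$, with $s$ real, the vector $(\|\partial_\xi f\|^2/\|f\|^2)_\xi$ is the average of the exponents $\nu$ with weights $\nu!|f_\nu|^2e^{2\langle s,\nu\rangle}$. As $s$ varies, these averages fill the relative interior of the Newton polytope of $f$ \cite[Section~4.2]{Fu}. The mean exponent of $M_1,\dots,M_r$ belongs to this polytope. Given $\varepsilon>0$, we may therefore rescale $f$ and $V$ so that
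\[
 \|\partial_\xi f\|^2\le(D/r+\varepsilon)\|f\|^2\quad\text{for all }\xi .
\]
The polynomials $\partial_\xi f$ are pairwise orthogonal, because the indices in a monomial of $\partial_\xi f$ sum to $-\xi$. So the same inequality holds for the derivative along any unit vector. Choose unitary coordinates in which $V=\{Y_1=\dots=Y_h=0\}$. Every monomial of $f$ has degree at least $\mu$ in $Y_1,\dots,Y_h$, whence
\[
 \mu\|f\|^2\le\sum_{i=1}^h\|\partial f/\partial Y_i\|^2\le h(D/r+\varepsilon)\|f\|^2 .
\]
Now let $\varepsilon\to0$.

(b) Let $V$ be the tangent space to a component of $\{\nabla f=0\}$ at a smooth point $x$. For $v\in V$ choose a curve $\gamma$ in this component with $\gamma(0)=x$ and $\gamma'(0)=v$. Differentiating $\nabla f(\gamma(t))=0$ gives $f''(x)(v,\cdot)=0$ and then $f'''(v,v,\cdot)+f''(x)(\gamma''(0),\cdot)=0$. Evaluating at $v$ yields $f(v)=0$. Apply (a) with $\mu=1$.
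\end{proof}

\section{The case of many distinct prime divisors}\label{sec:many}
In this section we bound the rank of a differentiable family by applying Lemma~\ref{lem:scaling} to $W^{(4)}$.

In $\Z_n$ the relations $xy=x'y'=(x+x')(y+y')=0$ imply $xy'=x'y=0$; see the proof of \cite[Lemma~2.1]{HN2}. Hence \eqref{eq:partition} gives $R^{(2)}=0$, together with
\begin{equation}\label{eq:pair}
 \varphi_{ij}=-\frac{(1-t_{ij})(1-t_{ji})}{1-t_{ij}t_{ji}}\qquad(t_{ij}t_{ji}\ne1).
\end{equation}
We need the following form of the cubic coefficient found in \cite[Section~3]{HN2}.

\begin{lemma}\label{lem:cubic}
Let $u,v,w\ne1$ be roots of unity of pairwise coprime orders. If
\[
 (t_{ij})=\begin{pmatrix}1&1&u\\v&1&(uv)^{-1}\\w&w^{-1}&1\end{pmatrix},
 \quad\text{then}\quad
 r_{123}=\frac{(1-u)^2(1-v)(1-w)^2}{(1-uw)(1-uvw)}\ne0 .
\]
\end{lemma}
\begin{proof}
The row products are $u,u^{-1},1$. So \eqref{eq:partition} reduces to $r_{123}=-(1-u)(1-u^{-1})(\varphi_{13}+\varphi_{23})$. By \eqref{eq:pair},
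\[
 \varphi_{13}+\varphi_{23}=(1-w)\Big(\frac{1-uv}{1-uvw}-\frac{1-u}{1-uw}\Big)=\frac{u(1-v)(1-w)^2}{(1-uw)(1-uvw)}.\qedhere
\]
\end{proof}

Let $\xi\in\Lambda_n$, and let $(x,y)\in\Lambda_{p^e}$ be its component at $p^e\parallel n$. Say that $p$ has \emph{type I} for $\xi$ if $x^2\ne0$, and \emph{type II} if $y^2\ne0$. These cases exclude each other because $xy=0$, and in either case we call $p$ \emph{active}. Let $\G_n$ be the set of $\xi$ for which both types occur among the active primes other than the smallest one.

\begin{proposition}\label{prop:many}
For $f$ as in Theorem~\ref{thm:half}, we have $\rank_\R Df(0)\le d_n-|\G_n|/2$.
\end{proposition}
\begin{proof}
Write $(x,y)^\flat=(y,x)$. Let $\xi\in\G_n$ have smallest active prime $p_0$. Define, component by component,
\[
 (\xi_1,\xi_2,\xi_3,\xi_4)=\begin{cases}(\xi,\ \xi^\flat,\ -\xi,\ -\xi^\flat)&\text{at }p_0,\\(\xi,\ -\xi,\ \xi^\flat,\ -\xi^\flat)&\text{at the other primes},\end{cases}
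\]
and put $M_\xi=X_{\xi_1}X_{\xi_2}X_{\xi_3}X_{\xi_4}$. The four indices lie in $\Lambda_n$ and sum to zero.

If $p_0$ has type II, then $\xi_1,\xi_2,\xi_3$ satisfy the hypothesis of Lemma~\ref{lem:cubic}. Indeed, $v$ is the number $e^{2\pi iy^2/p^e}$ at $p_0$, while $u$ and $w$ are the products of $e^{2\pi ix^2/p^e}$ and $e^{2\pi iy^2/p^e}$ over the other primes of types I and II, respectively. So $M_\xi$ occurs in $W^{(4)}$. If $p_0$ has type I for $\xi$, then it has type II for $\xi_2\in\G_n$, and $M_{\xi_2}=M_\xi$. Thus every $M_\xi$ occurs in $W^{(4)}$. Each map $\xi\mapsto\xi_i$ is an involution of $\G_n$, so each variable has degree at most four in $\prod_{\xi\in\G_n}M_\xi$.

Near $0$ we can write $f(s)=H(X(s)+\psi(X(s)))$, where $X(s)$ is purely imaginary, differentiable at $0$, and satisfies $R(X(s))=0$. Since $R^{(1)}=R^{(2)}=0$, the map $R^{(3)}$ vanishes on the image of $DX(0)$. It therefore vanishes on the complex span $V$ of this image, and $\dim_\C V=\rank_\R Df(0)$. As $R^{(3)}$ is the gradient of $W^{(4)}$, the form $W^{(4)}$ vanishes to order two along $V$. Lemma~\ref{lem:scaling}(a) gives $\codim V\ge2|\G_n|/4$.
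\end{proof}

\section{Products of two distinct odd primes}\label{sec:odd}
In this section and the next, the order is $m=pq$ with $p<q$ prime, and $\zeta=e^{2\pi i/m}$. We show that $\delta_m\gtrsim m$ when $q$ is large. The first subsection also allows $p=2$.

\subsection{Deformations along a Di\c t\u a family}
Every element of $\Z_m^2$ is uniquely of the form $(p\alpha,q\alpha)+(q\beta,p\beta)$. Put $G=\Z_m^\times$. For $\alpha,\beta\in G$ we abbreviate
\[
 a_\alpha=X_{(p\alpha,q\alpha)},\qquad b_\beta=X_{(q\beta,p\beta)},\qquad R_\beta=R_{(q\beta,p\beta)}.
\]
Let $\mathfrak A=\spanop\{e_{(p\alpha,q\alpha)}:\alpha\in\Z_m\}$. On $\mathfrak A$ the two products agree and $K=1$. Hence $a=\sum_{\alpha\in G}a_\alpha e_{(p\alpha,q\alpha)}$ satisfies $\psi(a)=R(a)=0$; these solutions form a Di\c t\u a family.

Fix $\beta\in G$ and put $z=te_{(q\beta,p\beta)}$. Let $u$ and $v$ be the automorphisms of $\mathfrak A$ which multiply $e_{(p\alpha,q\alpha)}$ by $\zeta^{q^2\alpha\beta}$ and $\zeta^{p^2\alpha\beta}$, and let $w=uv$. They have orders $p,q,m$ and preserve $\tau$, and only constants are fixed by $w$. For $f,g\in\mathfrak A$,
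\[
 (fz^j)\star(gz^l)=(u^lf)(v^jg)z^{j+l},\qquad K(gz^l)=(w^lg)z^l .
\]
Let $\varphi=a+z+\psi(a+z)$. By Lemma~\ref{lem:universal} we have expansions in $t$,
\[
 e^\varphi=e^a\sum_{j\ge0}h_jz^j,\qquad e^{-\varphi}=e^{-a}\sum_{j\ge0}h_j'z^j,\qquad R(a+z)=\sum_{j\ge1}\rho_jz^j,
\]
with coefficients in $\mathfrak A$ and $h_0=h_0'=1$. Since $R\in\T$, we have $w^j\rho_j=\rho_j$. If $\rho_j=0$ for $j<\ell$, the coefficient of $t^\ell$ in \eqref{eq:grad} gives
\begin{equation}\label{eq:order}
 \sum_{l=0}^\ell u^l\big(D_\ell\,h_{\ell-l}\,(v^\ell h_l')\big)=-\rho_\ell\,(u^\ell D_\ell),\qquad D_\ell=e^{(1-v^\ell)a}.
\end{equation}

Suppose that $\gcd(\ell,m)=1$. Then $\rho_\ell$ is a scalar, namely the coefficient of $t^\ell$ in $R_{\ell\beta}(a+z)$. On the span of the $e_{(p\alpha,q\alpha)}$ with $\alpha\in G$, define the operator $\theta_\ell$, and then the function $N_\ell$, by
\[
 \theta_\ell=\frac{(1-u^\ell)(1-v^\ell)}{1-w^\ell},\qquad N_\ell=e^{\theta_\ell a}/D_\ell .
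\]
We have $N_\ell\,(u^\ell D_\ell)=w^\ell e^{\theta_\ell a}$. Multiplying \eqref{eq:order} by $N_\ell$ therefore gives
\begin{multline}\label{eq:integrated}
 (1-w^\ell)(e^{\theta_\ell a}h_\ell)+w^\ell\big(e^{\theta_\ell a}(h_\ell+h_\ell')\big)\\
 +N_\ell\sum_{l=1}^{\ell-1}u^l\big(D_\ell\,h_{\ell-l}\,(v^\ell h_l')\big)=-\rho_\ell\,w^\ell e^{\theta_\ell a}.
\end{multline}
The first term has mean zero, and $h_\ell+h_\ell'$ is a polynomial in $h_1,\dots,h_{\ell-1}$.

For $\ell=1$ we get $\rho_1=0$ and $h_1=\kappa e^{-\theta_1a}$, where the scalar $\kappa$ equals $1+O(a)$ because $\tau(h_1)=1$. Replacing $z$ by $\kappa z$ as the expansion variable divides $h_j,h_j',\rho_j$ by $\kappa^j$. This does not change the lowest homogeneous part of $\rho_j$ in $a$. We may thus compute with
\[
 h_1=-h_1'=h:=e^{-\theta_1a}.
\]

Let $J\subset G$ be the set of integers coprime to $m$ in $[m/100,\,1.1m/100]$. For large $q$ we have $|J|\gtrsim m$.

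\begin{lemma}\label{lem:criterion}
Let $\ell\in\{2,3\}$ be coprime to $m$. Suppose that, for each $\beta\in G$, we have $\rho_\ell=P_\beta(a)+O(a^{\ell+2})$ with $P_\beta$ homogeneous of degree $\ell+1$. Suppose also that, for some $0<c_0\le1$,
\begin{equation}\label{eq:independent}
 \codim\{a:P_\beta(a)=0\text{ for all }\beta\in S\}\ge c_0|S|-1\qquad(S\subset G).
\end{equation}
Then $\delta_m$ and $\delta_{m,2\ell+1}$ are at least $c_0|J|-1$.
\end{lemma}
\begin{proof}
Keep only the variables $a_\alpha$ with $\alpha\in G$ and $b_\beta$ with $\beta\in J$. Let $\beta\in J$, and let $b_{\beta_1}\cdots b_{\beta_j}$ be the $b$-part of a monomial of $R_{\ell\beta}$. Then $\sum\beta_i\equiv\ell\beta\pmod m$. If $j\le\ell$, the choice of $J$ forces $j=\ell$ and $\sum\beta_i=\ell\beta$ in $\Z$. In that case $\sum\beta_i^2\ge\ell\beta^2$, with equality only when all $\beta_i=\beta$.

Give $b_\beta$ the weight $1+\sigma\beta^2$ and each $a_\alpha$ the weight $\sigma'$, where first $\sigma$ and then $\sigma'$ is chosen sufficiently small. Both $R_{\ell\beta}$ and $R_{\ell\beta}^{(2\ell+1)}$ then equal $b_\beta^\ell P_\beta(a)$ plus terms of larger weight. Stratify the common zero set of the polynomials $b_\beta^\ell P_\beta$ by $S=\{\beta\in J:b_\beta\ne0\}$. Each stratum has codimension at least $|J\setminus S|+c_0|S|-1$. Apply Lemma~\ref{lem:weights}.
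\end{proof}

To verify \eqref{eq:independent} we will use an elementary rank estimate.

\begin{lemma}\label{lem:rank}
Let $f:G\to\C$ be nonzero, with $\sum|f|\le A\max|f|$. For every $S\subset G$, the matrix $(f(\beta\gamma))_{\beta\in S,\gamma\in G}$ has rank at least $|S|/A^2$.
\end{lemma}
\begin{proof}
Its squared Hilbert--Schmidt norm is at least $|S|\max|f|^2$, and its operator norm is at most $\sum|f|$.
\end{proof}

\subsection{The fifth order conditions}
Now let $p$ be odd, and put $L=(1-u)^2(1-v)^2/(1-w^2)$. Expansion gives
\[
 \theta_2-2\theta_1=-L,\qquad \theta_2+(u-1)(1-v^2)-u(1+v^2)\theta_1=wL .
\]
Since $h_2+h_2'=h^2$, the mean of \eqref{eq:integrated} for $\ell=2$ reads
\[
 \rho_2\,\tau(e^{\theta_2a})=\tau(e^{wLa})-\tau(e^{-La})=2\tau(\sinh La).
\]
As $\tau(La)=0$, we obtain $\rho_2=P_\beta(a)+O(a^4)$, where $P_\beta(a)=\frac13\tau((La)^3)$.

For $k\in G$, let $u_k$ and $v_k$ be the $p$-th and $q$-th roots of unity with $(u_kv_k)^2=\zeta^k$, and put
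\[
 L(k)=\frac{(1-u_k)^2(1-v_k)^2}{1-\zeta^k}.
\]
With $\tilde\beta=2(p^2+q^2)\beta\in G$, we have
\begin{equation}\label{eq:Pbeta}
 P_\beta(a)=\frac13\sum_{\alpha_1+\alpha_2+\alpha_3=0}\ \prod_{i=1}^3L(\tilde\beta\alpha_i)\,a_{\alpha_i}.
\end{equation}
The coefficient in \cite[Lemma~6.3]{HN2} corresponds to a single monomial of this kind. We need an orbit of monomials to which Lemma~\ref{lem:rank} applies with an absolute constant.

\begin{lemma}\label{lem:orbit}
If $q$ is sufficiently large, there are $k_1,k_2,k_3\in G$ with sum zero such that $f(\gamma)=L(\gamma k_1)L(\gamma k_2)L(\gamma k_3)$ satisfies $\sum_{\gamma\in G}|f(\gamma)|\lesssim|f(1)|$.
\end{lemma}
\begin{proof}
Write $u_1^2=e^{\pm2\pi i\varepsilon}$ with $1/p\le\varepsilon\le1/2$. We first show that
\begin{equation}\label{eq:Lupper}
 |L(k)|\lesssim\frac{m\varepsilon}{1+\varepsilon|k|}\qquad(k\in G,\ |k|\le m/2).
\end{equation}
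We have $|1-\zeta^k|\ge4|k|/m$ and $|1-u_k||1-v_k|\le4$. So it suffices to prove that $|1-u_k||1-v_k|\le4\pi\varepsilon|k|$. For even $k$ this follows from $u_k=(u_1^2)^{k/2}$. For odd $k$ we have $u_kv_k=-e^{\pi ik/m}$, and hence $|1-v_k|\le|1+u_k|+\pi|k|/m$. This gives
\[
 |1-u_k||1-v_k|\le|1-u_k^2|+2\pi|k|/m\le4\pi\varepsilon|k|.
\]

If $\varepsilon\le1/100$, take $k_1=\lfloor1/(8\varepsilon)\rfloor$ and $k_2=k_1+1$. Otherwise take $k_1=k_2=1$. Put $k_3=-k_1-k_2$. Each $|k_i|$ is comparable to $1/\varepsilon$ and is less than $p$, so $k_i\in G$.

In the first case the numbers $\varepsilon|k_i|$ are within $1/100$ of $1/8$ or $1/4$, so $|1-u_{k_i}^2|\gtrsim1$. Since $|\zeta^{k_i}-1|\le2\pi/q$, also $|1-v_{k_i}^2|\gtrsim1$. In the second case these two bounds hold for $k_1=k_2=1$, while $u_{k_3}=u_1^{-2}$ and $v_{k_3}=v_1^{-2}$. In both cases, then, $|1-u_{k_i}|\gtrsim1$ and $|1-v_{k_i}|\gtrsim1$ for all $i$. Consequently $|f(1)|\gtrsim(m\varepsilon)^3$.

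Consider the lattice $\Gamma=\{(x_1,x_2)\in\Z^2:k_2x_1\equiv k_1x_2\pmod m\}$. A nonzero point of $\Gamma$ either is an integer multiple of $(k_1,k_2)$, or has length at least $m/(k_1+k_2)\gtrsim m\varepsilon\ge1/\varepsilon$. Distinct points of $\varepsilon\Gamma$ are therefore at distance $\gtrsim1$.

For $\gamma\in G$, represent the two residues $\gamma k_i$ nearest to zero by integers of least absolute value, and the third by minus their sum. We obtain representatives $x_1,x_2,x_3$ with sum zero, each at most twice as large as the least one in its class. The points $(x_1,x_2)\in\Gamma$ are distinct for distinct $\gamma$. By \eqref{eq:Lupper} and comparison with an integral,
\[
 \sum_{\gamma\in G}|f(\gamma)|\lesssim(m\varepsilon)^3\iint_{\R^2}\frac{dx\,dy}{(1+|x|)(1+|y|)(1+|x+y|)}\lesssim|f(1)|,
\]
since the integral converges.
\end{proof}

\begin{proposition}\label{prop:odd}
If $m=pq$, with $p<q$ odd primes and $q$ sufficiently large, then $\delta_m\gtrsim m$ and $\delta_{m,5}\gtrsim m$.
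\end{proposition}
\begin{proof}
By Lemma~\ref{lem:criterion}, it suffices to prove \eqref{eq:independent} with $c_0$ absolute. By Lemmas~\ref{lem:rank} and~\ref{lem:orbit}, the matrix $(f(\tilde\beta\gamma))_{\beta\in S,\gamma\in G}$ has rank $s\gtrsim|S|$. Put $r=\lfloor s/7\rfloor$. We show that the codimension in \eqref{eq:independent} is at least $r$, and we may assume $r\ge1$.

For $\lambda\in\C^S$ let $P_\lambda=\sum\lambda_\beta P_\beta$. By \eqref{eq:Pbeta}, the coefficient of $M_\gamma=a_{\gamma k_1}a_{\gamma k_2}a_{\gamma k_3}$ in $P_\lambda$ is a nonzero constant times $\sum_\beta\lambda_\beta f(\tilde\beta\gamma)$. The $\lambda$ for which this is nonzero for fewer than $6r$ values of $\gamma$ form a finite union of subspaces, each of codimension at least $s-6r\ge r$. Choose an $r$-dimensional subspace $E\subset\C^S$ meeting each of them only at zero. Every variable has degree three in $\prod_\gamma M_\gamma$, so Lemma~\ref{lem:scaling}(b) gives
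\[
 \codim\{\nabla P_\lambda=0\}\ge2r\qquad(0\ne\lambda\in E).
\]
The union of these singular loci has dimension at most $(r-1)+(|G|-2r)<|G|-r$.

Suppose that the common zero set of the $P_\beta$, $\beta\in S$, has a component of codimension less than $r$. At each smooth point of this component, the differentials $dP_\lambda$ with $\lambda\in E$ lie in its conormal space. Hence $dP_\lambda=0$ there for some nonzero $\lambda\in E$. All these points belong to the union above, which contradicts its dimension bound.
\end{proof}

\section{The case of twice a prime}\label{sec:even}
In this section $m=2q$ with $q\ge7$ prime. We keep the notation of Section~\ref{sec:odd} and compute $\rho_3$, which leads to conditions of degree seven.

\subsection{Computing the obstruction}
Here $u^2=1$ and $ua=-a$. Define the rational functions
\[
 A(s)=\frac{4s(1-s)}{1+s^3},\qquad B(s)=s-1+s^{-1},\qquad M(s)=\frac{s^{-2}+1-s-s^3}{1+s}.
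\]
They can be evaluated at $v$, which has odd order. Note that $B(s^{-1})=B(s)$ and $M(s^{-1})=-M(s)$.

\begin{lemma}\label{lem:rho3}
We have $\rho_2=0$ and
\begin{equation}\label{eq:Phi}
 \rho_3\,\tau(e^{\theta_3a})=\tau\big(e^g\,M(v)e^{-B(v)g}\big),\qquad g=A(v)a .
\end{equation}
This function of $a$ is not identically zero.
\end{lemma}
\begin{proof}
On $a$ we have $\theta_1=2(1-v)/(1+v)$ and $\theta_3=2(1-v^3)/(1+v^3)$. It follows that
\[
 e^{\theta_3a}h=e^g,\qquad h^2=e^{-B(v)g},\qquad \big(D_2^2\,h\,(v^2h)\big)^{-1}=v(h^2).
\]
Also $u$ inverts $h$ and $D_2$, and $h_2'=h^2-h_2$. So \eqref{eq:order} for $\ell=2$, divided by $D_2$, becomes
\[
 (1-v^2)h_2=v(1-v)(h^2)-\rho_2 .
\]
The function $\rho_2$ is fixed by $w^2=v^2$, hence by $v$. Averaging over the powers of $v$ gives $\rho_2=0$. Putting $Y=(1+v)^{-1}(h^2)$, we get $h_2=vY+Y_0$ and $h_2'=Y-Y_0$ for some $Y_0$ fixed by $v$.

Now take the mean of \eqref{eq:integrated} for $\ell=3$. Using $h_3+h_3'=h(h_2-h_2')$ and $(uN_3)D_3=v^3e^{\theta_3a}$, we find
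\[
 -\rho_3\,\tau(e^{\theta_3a})=\tau\big(e^g(h_2-h_2'-v^{-3}h_2+v^3h_2')\big).
\]
The terms containing $Y_0$ cancel, and what remains is \eqref{eq:Phi}.

Identify $\mathfrak A$ with the functions on $\Z_2\times\Z_q$, so that $u$ and $v$ are the unit translations. Then $g$ takes values $\pm g_k$, $k\in\Z_q$, subject only to $\sum g_k=0$. Write $M(v)=\sum_{d\in\Z_q}\mu_dv^d$. The right side of \eqref{eq:Phi} is
\[
 \frac1q\sum_{k,d\in\Z_q}\mu_d\cosh(g_k-g_{k+d-1}+g_{k+d}-g_{k+d+1}).
\]
Antisymmetry gives $\mu_0=0$. Comparing coefficients in $(1+v)M(v)$ then gives $\mu_1=-1$, $\mu_2=1$ and $\mu_3=-2$, since $q\ge7$. The pair $(k,d)=(0,3)$ produces the linear form $g_0-g_2+g_3-g_4$. No other pair produces this form or its negative, because $2,3,4$ are the only three consecutive residues in $\{0,2,3,4\}$. All the forms have coefficient sum zero, so the same is true on the hyperplane $\sum g_k=0$. Exponentials of distinct linear forms are linearly independent, and the last assertion follows.
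\end{proof}

\subsection{The seventh order conditions}
\begin{proposition}\label{prop:even}
If $m=2q$, with $q$ a sufficiently large prime, then $\delta_m\gtrsim m$ and $\delta_{m,7}\gtrsim m$.
\end{proposition}
\begin{proof}
We again verify the hypotheses of Lemma~\ref{lem:criterion}, now with $\ell=3$. Write $M=M(v)$ and $B=B(v)$. In \eqref{eq:Phi}, the terms of odd degree vanish because $ug=-g$. The terms of degrees zero and two vanish because $M(1)=0$ and $\tau(g\,MBg)=0$. So $\rho_3=P_\beta+O(a^5)$, where
\[
 P_\beta=\tfrac14\tau\big(g^2M((Bg)^2)\big)-\tfrac16\tau\big(g^3MBg\big)-\tfrac16\tau\big(g\,M((Bg)^3)\big).
\]
The coefficient of $a_\alpha^3a_{-3\alpha}$ in $P_\beta$ is $f(\zeta^{4\alpha\beta})$, where, with $M_j=M(s^j)$ and $B_j=B(s^j)$,
\[
 f(s)=A(s)^3A(s^{-3})\Big[\tfrac12M_2B_1(B_1-B_3)+\tfrac16M_3(B_3-B_1^3)+\tfrac12M_1B_1(B_1B_3-1)\Big].
\]
This rational function does not depend on $q$. At $s=-1$ we have $B_1=B_3=-3$, and the residues of $M_1,M_2,M_3$ are $4,0,4/3$. The bracket thus has residue $16/3-48\ne0$, and $f$ has a pole of order five at $-1$.

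Let $j\ge5$ be the largest order of a pole of $f$ on the unit circle. All such poles are $36$-th roots of unity different from $1$. Each is at distance $\gtrsim1/q$ from every $q$-th root of unity, and within $\pi/q$ of one of them. Over the nontrivial $q$-th roots of unity we therefore have $\max|f|\gtrsim q^j$ and $\sum|f|\lesssim q^j$. By Lemma~\ref{lem:rank}, the matrix $(f(\zeta^{4\alpha\beta}))_{\beta\in S,\alpha\in G}$ has rank $\gtrsim|S|$. Fix a maximal independent set of its columns. By averaging, some dilate $\gamma J$, with $\gamma\in G$, contains a proportion at least $|J|/|G|\gtrsim1$ of them.

Keep only the variables $a_{\gamma\alpha}$ and $a_{-3\gamma\alpha}$ with $\alpha\in J$. Give them the weights $1+\sigma\alpha^2$ and $1-3\sigma\alpha^2$, with $\sigma$ small. By the choice of $J$, each remaining monomial of $P_\beta$ is $a_{\gamma\alpha_1}a_{\gamma\alpha_2}a_{\gamma\alpha_3}a_{-3\gamma\alpha}$ with $\alpha_1+\alpha_2+\alpha_3=3\alpha$ in $\Z$. Its weight is at least $4$, with equality only if all $\alpha_i=\alpha$. So the part of weight $4$ is
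\[
 \sum_{\alpha\in\gamma J}f(\zeta^{4\alpha\beta})\,a_\alpha^3a_{-3\alpha}.
\]
All fibers of the map $a\mapsto(a_\alpha^3a_{-3\alpha})_{\alpha\in\gamma J}$ have dimension $|J|$. For $\beta\in S$, the displayed polynomials therefore cut out a set whose codimension is the rank of their coefficient matrix, which is $\gtrsim|S|$. Lemma~\ref{lem:weights} gives \eqref{eq:independent} with $c_0$ absolute.
\end{proof}

\section{Passing from a divisor to the full order}\label{sec:packing}
In this section we compare the equations of order $n$ with those of a divisor $m$. What matters is the factor $d_{n/m}$ below, which can exceed $n/m$ by an unbounded factor.

\begin{proposition}\label{prop:transfer}
For each $k\ge2$ there are constants $c_k,n_k>0$ with the following property. Let $m=p^aq^b$ divide $n$, where $p\ne q$ are primes and $a,b\in\{1,2\}$. Then $\delta_n\ge\delta_m$. If $n/m\ge n_k$, then also
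\[
 \delta_n\ge c_k\,d_{n/m}\,\delta_{m,k}.
\]
\end{proposition}

Fix $k$. For any $m\mid n$, a \emph{packing} of $\Z_m^2$ in $\Z_n^2$ is a finite family of maps $\iota_j:\Z_m^2\to\Z_n^2$ and integers $w_j\ge0$, indexed by $j\in\J$, with the following two properties. The maps need not be additive.
\begin{enumerate}
\item[(P1)] $\chi(\iota_j\xi,\iota_j\eta)=\chi(\xi,\eta)$ for all $j,\xi,\eta$.
\item[(P2)] If a relation
\begin{equation}\label{eq:relation}
 \iota_{j_1}\xi_1+\dots+\iota_{j_l}\xi_l=\iota_j\eta_1+\dots+\iota_j\eta_k
\end{equation}
holds with $l=k$, then $\sum_sw_{j_s}\ge kw_j$. In case of equality, all $j_s=j$ and $\sum\xi_s=\sum\eta_s$.
\end{enumerate}
The packing is \emph{strict} if \eqref{eq:relation} has no solution with $1\le l<k$.

Property (P2) makes $(j,\xi)\mapsto\iota_j\xi$ injective. Indeed, suppose $\iota_j\xi=\iota_{j'}\xi'$. Applying (P2) in both directions to $k$ times this equality gives $j=j'$. Adding $(k-1)\iota_j0$ to both sides then gives $\xi=\xi'$. Also, a product of packings for coprime orders, with weights added, is a packing, and it is strict if one factor is strict. We construct packings with quadratic weights, a device familiar from Strassen's degenerations of tensors \cite{St}.

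\begin{lemma}\label{lem:packing}
Suppose that $m=1$, or that $n$ is a power of a prime $p$ and $m\in\{p,p^2\}$ divides $n$. There is a packing with $|\J|\ge c_k'd_{n/m}$ which is strict if $n/m\ge n_k'$. The constants $c_k',n_k'>0$ depend only on $k$.
\end{lemma}
\begin{proof}
Put $M_0=100k^3$. For $M\ge M_0$ let $T=M/(4k)$, and call $[T,\,T+T/(2k)]$ the \emph{window} of $M$. It has the following property:
\begin{equation}\label{eq:window}
 \parbox{0.82\textwidth}{if $t,t_1,\dots,t_l$ are integers in the window, $0\le l\le k$, $\epsilon$ is an integer with $|\epsilon|<k$, and $\epsilon+\sum t_s\equiv kt\pmod M$, then $\epsilon+\sum t_s=kt$ and $l=k$.}
\end{equation}
Indeed, the two sides differ by less than $M$, and for $l<k$ the left side is less than $(k-\frac12)T+k\le kT$. Let $I_M$ be the set of multiples of $k$ in the window. If $t$ and the $t_s$ lie in $I_M$, then \eqref{eq:window} also gives $\epsilon=0$. For $M<M_0$ put $I_M=\{0\}$. In all cases $|I_M|\ge M/M_0$.

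\emph{The case $m=1$.} If $n$ is bounded in terms of $k$, use the zero map alone. Otherwise we argue as follows. Reduced fractions become equidistributed as their denominator grows. So there is $o_k$ such that, for every denominator at least $o_k$, a proportion at least $1/(16k^2)$ of them lie in $[\frac1{4k},\frac1{4k}+\frac1{8k^2}]$. Fewer than $o_k^4$ pairs $(x,y)\in\Z_n^2$ have both additive orders below $o_k$. By symmetry, for large $n$, at least a quarter of the elements of $\Lambda_n$ have $x$ of order at least $o_k$.

The set $\Lambda_n$ is invariant under multiplication of $x$ by units. Hence at least $d_n/(64k^2)$ of its elements have $x$ in the window of $n$. Among them we find a set $\J$ of size at least $d_n/(64k^3)$ whose $y$-coordinates lie in one half-open interval of length $n/k$. For $j=(x,y)\in\J$ put $\iota_j(0)=j$ and $w_j=x^2+y^2$. By \eqref{eq:window}, a relation \eqref{eq:relation} with $l\le k$ has $l=k$, and it then holds in $\Z^2$. Strict convexity gives (P2).

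\emph{The case $n=mp^e$.} Fix $h_0$ with $2^{h_0}\ge M_0$, and put $h=\min(e,h_0)$ and $P=p^h$. Let $\J$ consist of the quadruples $j=(i,U,V,Y)$ where the \emph{level} $i$ is a multiple of $h+2$ in $[0,e-h]$, and
\[
 U\in I_P,\qquad V\in I_{p^{e-i-h}},\qquad Y\in I_{p^i}.
\]
For integers $0\le x,y<m$ define
\[
 \iota_j(x,y)=\big(p^i(x+mU+mPV),\ p^{e-i}(y+mY)\big),\qquad w_j=U^2+V^2+Y^2 .
\]
Property (P1) is immediate. There are at least $(e+1)/(h_0+2)^2$ levels, and each has at least $p^e/M_0^3$ elements. Since $d_{p^e}\le(e+1)p^e$, the set $\J$ is large enough. If $P<M_0$, then $h=e$ and $n/m<M_0$; in this case $\J$ has one element and (P2) is clear.

Suppose that $P\ge M_0$ and that \eqref{eq:relation} holds with $1\le l\le k$. Let $i$ be the least level among $j,j_1,\dots,j_l$. Divide the first coordinates by $p^i$ and reduce modulo $mP$. The terms of higher level disappear, since $mP\mid p^{h+2}$. If the level of $j$ were larger than $i$, the right side would be zero and the left side would be an integer strictly between $0$ and $mP$. So $j$ has level $i$.

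Write $\xi_s=(x_s,y_s)$ and $\eta_s=(x_s',y_s')$, and let $\sum'$ denote a sum over the $s$ for which $j_s$ has level $i$. We obtain
\[
 {\sum}'x_s-\sum x_s'=m\epsilon,\qquad|\epsilon|<k,\qquad \epsilon+{\sum}'U_s\equiv kU\pmod P .
\]
By \eqref{eq:window}, the primed sums have $k$ terms, $\epsilon=0$, and $\sum U_s=kU$. In particular $l=k$ and all levels are equal. The first coordinates now give $\sum V_s\equiv kV\pmod{p^{e-i-h}}$. The second coordinates give $\sum y_s-\sum y_s'=m\epsilon'$, with $|\epsilon'|<k$, and $\epsilon'+\sum Y_s\equiv kY\pmod{p^i}$. Hence $\sum V_s=kV$ and $\sum Y_s=kY$, in each case either by \eqref{eq:window} or because all the terms are zero. We have also shown that $\sum\xi_s=\sum\eta_s$ in $\Z_m^2$. Strict convexity gives (P2), and the packing is strict.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
The homomorphism
\[
 \pi:\Z_n\times(n/m)\Z_n\to\Z_m^2,\qquad (x,(n/m)y)\mapsto(x\bmod m,\ y),
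\]
preserves $\chi$. Choose a set-theoretic section $\iota$ of $\pi$, and keep only the variables $X_{\iota\xi}$ with $\xi\in\Lambda_m$. By Lemma~\ref{lem:universal} and \eqref{eq:Rk}, for $\eta\in\Lambda_m$ the sum $\sum_{\nu\in\pi^{-1}(\eta)}R_\nu$ restricts to the function $R_\eta$ of order $m$. Restriction to a subspace cannot increase the codimension of a zero set, so $\delta_n\ge\delta_m$.

Now take the product of the packings of Lemma~\ref{lem:packing} for the $p$-part of $n$, the $q$-part, and the remaining factor. It satisfies $|\J|\ge(c_k')^3d_{n/m}$, and it is strict if $n/m\ge(n_k')^3$. Keep only the variables $X_{\iota_j\xi}$ with $j\in\J$ and $\xi\in\Lambda_m$. Give $X_{\iota_j\xi}$ the weight $1+\sigma w_j$, where $\sigma>0$ and $\sigma kw_j<1$ for all $j$. For $j\in\J$ and $\eta\in\Lambda_m$ put
\[
 \Omega_{j,\eta}=\Big\{\sum_{s=1}^k\iota_j\eta_s:\ \sum_{s=1}^k\eta_s=\eta\Big\},\qquad f_{j,\eta}=\sum_{\nu\in\Omega_{j,\eta}}R_\nu .
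\]
Here $\Omega_{j,\eta}\subset\Lambda_n$ by (P1).

By strictness, the restriction of $f_{j,\eta}$ has no terms of degree less than $k$. Its terms of degree greater than $k$ have weight greater than $k(1+\sigma w_j)$. By (P2), the same is true of its terms of degree $k$, except for the products $X_{\iota_j\xi_1}\cdots X_{\iota_j\xi_k}$ with $\sum\xi_s=\eta$. By (P1), Lemma~\ref{lem:universal} and \eqref{eq:Rk}, these exceptional terms add up to the polynomial $R^{(k)}_\eta$ of order $m$ in the variables $(X_{\iota_j\xi})_\xi$. Different $j$ involve disjoint sets of variables. Lemma~\ref{lem:weights} gives $\delta_n\ge|\J|\,\delta_{m,k}$.
\end{proof}

\section{The main results}\label{sec:main}
In this section we deduce the two theorems and record what they give for dephased matrices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n>10$ is not a prime power, it has a divisor $m$ of one of the following kinds: a product $pq$ of odd primes $p<q$; a number $2q$ with $q\ge7$ prime; or one of $12,18,20,50$.

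We claim that $R\not\equiv0$ for each such order $m$. For $m=2q$ this is Lemma~\ref{lem:rho3}. In the other cases, suppose that $R\equiv0$. Taking adjoints in $e^\varphi\star Ke^{-\varphi}=1$ shows that $\varphi\mapsto-\bar\varphi$ preserves the critical set of $\W$. It also preserves $\T$ and $\Sspace$, so $\psi(X)$ is purely imaginary whenever $X$ is. The curves $H(tX+\psi(tX))$ then realize every unit vector of $\A_m$ as a direction of convergence. This contradicts \cite[Theorem~1.1]{HN2}, and the claim follows.

Thus $\delta_m\ge1$, and $\delta_{m,k}\ge1$ for some $k=k(m)\ge2$. Propositions~\ref{prop:odd} and~\ref{prop:even} cover all but finitely many of these $m$, with $k(m)\in\{5,7\}$, and in those cases $d_m\le4m$. So we can choose $k(m)$ bounded by an absolute constant, in such a way that $\delta_m\gtrsim d_m$ and $\delta_{m,k(m)}\gtrsim d_m$ for all $m$ on our list. Apply the second inequality of Proposition~\ref{prop:transfer} if $n/m\ge n_{k(m)}$, and the first otherwise. In both cases
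\[
 \delta_n\gtrsim d_{n/m}\,d_m\ge d_n,
\]
where the last inequality follows from \eqref{eq:defect}.

Near $\sqrt nF_n$, the set $\Hset(n)$ embeds in the set of purely imaginary points of $\{R=0\}$. The directions of convergence correspond under $\Op$ to purely imaginary points of the tangent cone of $\{R=0\}$. Both this germ and its tangent cone have complex dimension $d_n-\delta_n$. Their intersections with a real form of $\T$ therefore have real dimension at most $d_n-\delta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Choose $\xi\in\Lambda_n$ uniformly at random; its components are independent. The elements of $\Lambda_{p^e}$ for which $p$ is not active number $p^{2\lfloor e/2\rfloor}$, which is at most $d_{p^e}/2$ by \eqref{eq:defect}. So each prime is active with probability at least $1/2$. If $A$ is the number of active primes, then $\mathbb E\,2^{-A}\le(3/4)^{\omega(n)}$.

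Given the set of active primes, their types are independent and equally likely. The conditional probability that $\xi\notin\G_n$ is thus at most $2^{2-A}$. Hence $|\G_n|\ge(1-4(3/4)^{\omega(n)})d_n$, and Proposition~\ref{prop:many} completes the proof.
\end{proof}

A matrix is dephased if all entries of its first row and column equal one, and $d_n'=d_n-2n+1$ is the dephased defect.

\begin{corollary}
If $n>10$ is not a prime power, the set of dephased Hadamard matrices has local dimension at most $(1-c)d_n'$ at $\sqrt nF_n$. As $n\to\infty$ along a set of natural density one, the derivative of any dephased differentiable family through $\sqrt nF_n$ has rank at most $(\frac12+o(1))d_n'$.
\end{corollary}
\begin{proof}
Row and column phases add exactly $2n-1$ to the dimension, or to the rank. So a bound $(1-\epsilon)d_n$ with $\epsilon\ge0$ gives the dephased bound $d_n'-\epsilon d_n\le(1-\epsilon)d_n'$. Finally, $\omega(n)\to\infty$ along a set of density one.
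\end{proof}

Proposition~\ref{prop:many} is also useful for small orders. For $n=30$ we have $d_{30}'=76$ and $|\G_{30}|=32$. The rank of a dephased family is therefore at most $60$, whereas \cite{HN1,HN2} give $75$.

\begin{remark}\label{rem:open}
Iterating the construction of \cite{Di} gives families through $\sqrt nF_n$ of dimension
\[
 n\Big(1+\sum_{p^e\parallel n}e\big(1-\tfrac1p\big)\Big).
\]
Taking $n=pq$ with $p,q$ large shows that the constant in Theorem~\ref{thm:main} cannot exceed $1/4$. When $\omega(n)\to\infty$, this lower bound is $o(d_n)$. Our arguments do not decide whether the local dimension is then $o(d_n)$ as well.
\end{remark}

\end{document}
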